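\documentclass[10pt,twoside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vf}{\varphi}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\LP}{\mathcal{LP}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\numberwithin{equation}{section}

\title[Submodularity in the spectral order]
{Hyperbolic polynomials and submodularity in the spectral order}
\author{Claude}
\date{Autonomous unpublished manuscript}

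\begin{abstract}
Differential operators of Laguerre--P\'olya type are known to preserve the
spectral order on hyperbolic polynomials. We show that under the action of
these operators the sum of the $k$ largest zeros is submodular, for every $k$.
Consequently, if $Q$ lies in the orbit of $P$ then such an operator not only
preserves the inequalities expressing that $Q$ majorizes $P$, but reduces the
slack in each of them. Submodularity was proved for the largest zero by Leake
and Ryder, and our theorem establishes the majorization case of their
conjecture on interior zeros for all operators of Laguerre--P\'olya type. We
also find the cases of equality for polynomials with simple zeros, and the
optimal bounds for the slack when $P$ and $Q$ are arbitrary.
\end{abstract}

\maketitle

\section*{Introduction and Main Results}

A real polynomial $P$ of degree $n$ is {\em hyperbolic} if it has $n$ real
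zeros, counted with multiplicity, and {\em strictly hyperbolic} if these are
distinct. We list the zeros as $x_1(P)\ge\ldots\ge x_n(P)$ and put
$$Z(P)=\big(x_1(P),\ldots,x_n(P)\big),\qquad
\si_k(P)=x_1(P)+\ldots+x_k(P),\quad 0\le k\le n.$$
The set of monic hyperbolic polynomials of degree $n$ is denoted by $\calH_n$.

This paper is about the effect of differential operators on the sums $\si_k$.
Their importance comes from a theorem of Hardy, Littlewood and P\'olya
(\cite{HLP}):

\begin{theorem}\label{hlp}
For two vectors $X=(x_1\ge\ldots\ge x_n)$ and $Y=(y_1\ge\ldots\ge y_n)$ in
$\bR^n$ the following are equivalent:
\begin{enumerate}
\item $\sum_{i=1}^n f(x_i)\le\sum_{i=1}^n f(y_i)$ whenever $f:\bR\to\bR$ is
convex.
\item $\sum_{i=1}^k x_i\le\sum_{i=1}^k y_i$ for $1\le k\le n$, with equality
for $k=n$.
\end{enumerate}
\end{theorem}

In this situation one writes $X\prec Y$ and says that $Y$ {\em majorizes} $X$.
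The {\em spectral order} on $\calH_n$ is given by $P\preccurlyeq Q$ if
$Z(P)\prec Z(Q)$. We shall call
$$d_k(P,Q)=\si_k(Q)-\si_k(P),\qquad 0\le k\le n,$$
the {\em slacks} of the pair $(P,Q)$. Thus $P\preccurlyeq Q$ means that all the
slacks are nonnegative and that the last one vanishes.

Set $D=\frac{d}{dx}$ and $D_\la=(1-\la D)e^{\la D}$. Let $\calS$ and
$\tilde\calS$ be the semigroups generated by the operators $1-\la D$ and
$D_\la$, $\la\in\bR$, respectively. Both consist of operators $\vf(D)$ with
$\vf$ in the {\em Laguerre--P\'olya class} $\LP$. This is the set of nonzero
locally uniform limits of hyperbolic polynomials or, equivalently, of entire
functions
\begin{equation*}
\vf(z)=cz^me^{bz-sz^2/2}\prod_{j}(1-\al_jz)e^{\al_jz},\tag{$*$}
\end{equation*}
where $b,c,\al_j\in\bR$, $c\neq0$, $s\ge0$ and $\sum_j\al_j^2<\infty$. Every
such operator sends a hyperbolic polynomial to a hyperbolic polynomial or to
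zero (see \cite[Ch.~5]{RS}).

Borcea and Shapiro \cite{BS} showed that $\calS$ and $\tilde\calS$ preserve the
spectral order and that $P\preccurlyeq Q$ for all $Q\in\tilde\calS P$. These
results were extended to $\LP$ in \cite{B1,B2}, and Borcea and Br\"and\'en
\cite{BB} later characterized all linear operators that preserve the order.
Such theorems control the sign of the slacks, but not their size. For the first
slack more is known. Generalizing a bound of Marcus, Spielman and Srivastava
\cite{MSS}, Leake and Ryder \cite[Theorem 1.10]{LR} proved that the largest zero
is submodular with respect to finite free convolution, and they conjectured
analogous inequalities for the interior zeros \cite[\S 2]{LR}. Our main result
gives submodularity for all the sums $\si_k$:

\begin{theorem}\label{main}
Let $P$ be a hyperbolic polynomial and $\vf,\psi\in\LP$. For
$1\le k\le\deg\vf(D)\psi(D)P$ one has
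$$\si_k\big(\vf(D)\psi(D)P\big)+\si_k(P)\le
\si_k\big(\vf(D)P\big)+\si_k\big(\psi(D)P\big).$$
If $\vf(0)\psi(0)\neq0$ then
$Z(\vf(D)\psi(D)P)+Z(P)\prec Z(\vf(D)P)+Z(\psi(D)P)$.
\end{theorem}

Along orbits, the preservation of the spectral order thereby becomes a
two-sided estimate:

\begin{corollary}\label{twosided}
Let $\vf,\psi\in\LP$ satisfy $\vf(0)=\psi(0)=1$ and $\vf'(0)=0$. If
$P\in\calH_n$, $Q=\vf(D)P$ and $T=\psi(D)$ then
$$0\le d_k(TP,TQ)\le d_k(P,Q),\qquad 1\le k\le n.$$
In particular, this holds whenever $Q\in\tilde\calS P$ and $T$ belongs to
$\calS$ or $\tilde\calS$.
\end{corollary}

The left inequality is the one known from \cite{BS,B1}; we shall see that it is
a consequence of the right one. The choice $\vf=\psi$ in Theorem \ref{main}
leads to a statement about iterates:

\begin{corollary}\label{concave}
If $P$ is hyperbolic and $\vf\in\LP$ then the sequence
$j\mapsto\si_k(\vf(D)^jP)$ is concave as long as $\deg\vf(D)^jP\ge k$. In
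particular,
$$\si_k(P)+\si_k(P'')\le2\si_k(P'),\qquad 1\le k\le\deg P-2.$$
\end{corollary}

For polynomials with simple zeros, only translations give equality in Theorem
\ref{main}:

\begin{theorem}\label{strict}
Let $P\in\calH_n$ be strictly hyperbolic, $1\le k\le n-1$, and let
$\vf,\psi\in\LP$ satisfy $\vf(0)\psi(0)\neq0$. Equality holds in the first
inequality of Theorem~\ref{main} if and only if $\vf$ or $\psi$ has the form
$ce^{bz}$.
\end{theorem}

Our last result describes what remains of Corollary \ref{twosided} when $Q$ is
not in the orbit of $P$. Given a sequence $\delta=(\delta_0,\ldots,\delta_n)$,
let $\check\delta$ be its greatest convex minorant and $\hat\delta$ its least
concave majorant.

\begin{theorem}\label{envelope}
Suppose that $T=1+c_1D+\ldots+c_nD^n$ maps $\calH_n$ into itself. If
$P,Q\in\calH_n$ and $\delta_l=d_l(P,Q)$, $0\le l\le n$, then
$$\check\delta_k\le d_k(TP,TQ)\le\hat\delta_k,\qquad 0\le k\le n.$$
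For each real sequence $\delta$ with $\delta_0=0$ and each $k$ both bounds are
best possible, even if $T$ is restricted to $\tilde\calS$.
\end{theorem}

\begin{remark}
If $P\preccurlyeq Q$ then $\check\delta=0$, so the lower bound is the
preservation of the spectral order. We deduce Theorem \ref{envelope} from this
special case, which is contained in \cite{BB}. Its role is to show that
Corollary \ref{twosided} does not extend to all pairs $P\preccurlyeq Q$: for
$\delta=(0,1,0,0)$ one has $\hat\delta_2=\frac12>\delta_2$.
\end{remark}

The theorems and corollaries are proved in \S 1. In \S 2 we give two examples
that limit possible extensions and explain which part of the conjecture of
Leake and Ryder is left open.

\section{Proofs of the main results}

The proof of Theorem \ref{main} rests on a determinantal identity and on
Ky Fan's comparison between the eigenvalues of a matrix and those of its
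Hermitian part (\cite{F}). Matrix methods were first applied to the results of
\cite{BS} by Pereira \cite{P}. We need Fan's observation in the following form,
which one obtains by putting $M$ in Schur triangular form with
$\mu_1,\ldots,\mu_m$ first on the diagonal.

\begin{theorem}\label{fan}
Let $\mu_1,\ldots,\mu_m$ be some of the eigenvalues of a complex square matrix
$M$, none being repeated more often than its multiplicity. There is an
orthogonal projection $\Pi$ onto an $M$-invariant subspace such that
$\sum_{i=1}^m\Re\mu_i=\tr\big(\Pi\,\frac{M+M^*}{2}\big)$.
\end{theorem}

\begin{definition}
For $P,\vf,\psi,k$ as in Theorem \ref{main} the {\em defect} is the number
$$\Delta_k(\vf,\psi;P)=\si_k\big(\vf(D)P\big)+\si_k\big(\psi(D)P\big)
-\si_k\big(\vf(D)\psi(D)P\big)-\si_k(P).$$
\end{definition}

We have to prove that defects are nonnegative. The defect is symmetric in $\vf$
and $\psi$, it does not change when either of them is multiplied by a nonzero
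constant, and it satisfies
\begin{equation}\label{cocycle}
\Delta_k(\vf_1\vf_2,\psi;P)=\Delta_k(\vf_1,\psi;P)
+\Delta_k\big(\vf_2,\psi;\vf_1(D)P\big).
\end{equation}
The essential case is therefore that of two linear factors. It will follow from
a bound for the zeros of quadratic matrix polynomials, which we obtain by the
usual device of linearization (cf.~\cite{TM}).

\begin{proposition}\label{pencil}
Let $N=\diag(\nu_1,\ldots,\nu_n)$ with $\nu_1\ge\ldots\ge\nu_n$, let $K$ be a
real symmetric $n\times n$ matrix, and set $W(x)=x^2I-xN+K$. Let
$1\le k\le n-1$ and assume that $W(t)$ is positive semidefinite for some $t$
with $\nu_{k+1}<2t<\nu_k$. If $\zeta_1,\ldots,\zeta_{2k}$ are any $2k$ of the
$2n$ zeros of $\det W(x)$ then
$$\sum_{i=1}^{2k}\Re\zeta_i\le\nu_1+\ldots+\nu_k.$$
The inequality is strict if $K_{ij}\neq0$ for some $i\le k<j$.
\end{proposition}

\begin{proof}
Put $A=N-2tI$ and let $B$ be the positive semidefinite square root of $W(t)$.
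Then $W(t+u)=u^2I-uA+B^2$, and hence
$$\det W(t+u)=\det(uI-M),\qquad
M=\begin{pmatrix}A&-B\\ B&0\end{pmatrix},\qquad
\frac{M+M^*}{2}=\begin{pmatrix}A&0\\ 0&0\end{pmatrix}.$$
Let $\Pi$ be the projection that Theorem \ref{fan} associates with the
eigenvalues $\zeta_i-t$ of $M$. The numbers $\nu_i-2t$ are positive for $i\le k$
and negative for $i>k$, while $0\le\Pi_{ii}\le1$. Thus
$$\sum_{i=1}^{2k}(\Re\zeta_i-t)=\sum_{i=1}^n\Pi_{ii}(\nu_i-2t)
\le\sum_{i=1}^k(\nu_i-2t),$$
which is the desired inequality.

Suppose that equality holds and let $i\le k<j\le n$. Then $\Pi_{ii}=1$ and
$\Pi_{jj}=0$, so the basis vector $e_i$ lies in the range of $\Pi$ and $e_j$ is
orthogonal to it. This range is $M$-invariant and therefore contains $M^2e_i$.
Since $A$ and $N$ are diagonal we get
$0=(M^2)_{ji}=(A^2-B^2)_{ji}=-K_{ji}$.
\end{proof}

Let now $P\in\calH_n$, $n\ge2$, be strictly hyperbolic, with zeros
$x_1>\ldots>x_n$ and critical points $w_1>\ldots>w_{n-1}$. Put $w_0=\infty$ and
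$w_n=-\infty$. On each interval $(w_i,w_{i-1})$ the function $P/P'$ increases
from $-\infty$ to $\infty$ and has a positive derivative. For $\al\in\bR$ the
polynomial $P-\al P'$ has therefore exactly one zero $y_i(\al)$ in this
interval. The functions $y_i$ are smooth and
\begin{equation}\label{branches}
w_i<y_i(\al)<w_{i-1},\qquad y_i'(\al)>0,\qquad y_i(0)=x_i,\qquad 1\le i\le n.
\end{equation}
For $\al,\be\in\bR$ we introduce the positive numbers
$$m_i=\frac{y_i(\al)-y_i(\be)}{\al-\be}\quad\text{if }\al\neq\be,\qquad
m_i=y_i'(\al)\quad\text{if }\al=\be,$$
the column vector $v=(\sqrt{m_1},\ldots,\sqrt{m_n})^t$, and the matrices
$Y_\al=\diag(y_1(\al),\ldots,y_n(\al))$ and
\begin{equation}\label{W}
W(x)=(xI-Y_\al)(xI-Y_\be)-\al\be\,vv^t.
\end{equation}

\begin{proposition}\label{identity}
One has $\det W(x)=P(x)\cdot(1-\al D)(1-\be D)P(x)$.
\end{proposition}

\begin{proof}
By continuity we may assume that $\al\neq\be$. Set $f=P-\al P'$ and
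$g=P-\be P'$. The formula for the determinant of a rank one perturbation gives
$$\frac{\det W}{fg}=1-\al\be\sum_{i=1}^n\frac{m_i}{(x-y_i(\al))(x-y_i(\be))}
=1-\frac{\al\be}{\al-\be}\left(\frac{f'}{f}-\frac{g'}{g}\right).$$
Expanding the products one finds that $f'g-fg'=(\al-\be)(P'^2-PP'')$. Hence
\[
\det W=fg-\al\be(P'^2-PP'')=P\big(P-(\al+\be)P'+\al\be P''\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{cell}
If $P\in\calH_n$ is strictly hyperbolic, $\al\be\neq0$ and $1\le k\le n-1$ then
$\Delta_k(1-\al z,1-\be z;P)>0$.
\end{proposition}

\begin{proof}
The matrix \eqref{W} has the form required in Proposition \ref{pencil}, with
$N=Y_\al+Y_\be$ and $K=Y_\al Y_\be-\al\be vv^t$. No off-diagonal entry of $K$
vanishes. Choose
$$t=\begin{cases}
w_k&\text{if }\al\be<0,\\
x_k&\text{if }\al>0\text{ and }\be>0,\\
x_{k+1}&\text{if }\al<0\text{ and }\be<0.
\end{cases}$$
By \eqref{branches}, in all three cases $y_i(\al)$ and $y_i(\be)$ are both
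greater than $t$ for $i\le k$ and both less than $t$ for $i>k$. It follows that
$\nu_{k+1}<2t<\nu_k$ and that $(tI-Y_\al)(tI-Y_\be)$ is positive definite.

If $\al\be<0$ then $W(t)$ is positive definite too. If $\al\be>0$ then $W(t)$,
being a rank one perturbation of a positive definite matrix, has at least $n-1$
positive eigenvalues. In this case $P(t)=0$, so the remaining eigenvalue is zero
by Proposition \ref{identity}. Thus $W(t)$ is always positive semidefinite.

By Proposition \ref{identity} we may take as $\zeta_1,\ldots,\zeta_{2k}$ the $k$
largest zeros of $P$ together with the $k$ largest zeros of
$(1-\al D)(1-\be D)P$. Proposition \ref{pencil} then yields
\[
\si_k(P)+\si_k\big((1-\al D)(1-\be D)P\big)<
\sum_{i=1}^k\big(y_i(\al)+y_i(\be)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $P\in\calH_n$. Suppose first that $\vf(0)\psi(0)\neq0$. A
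comparison of the coefficients of $x^{n-1}$ shows that
\begin{equation}\label{trace}
\si_n\big(\vf(D)P\big)=\si_n(P)-n\vf'(0)/\vf(0),
\end{equation}
so that $\Delta_n(\vf,\psi;P)=0$. Let $k\le n-1$. Since zeros depend
continuously on coefficients, Proposition \ref{cell} implies that
$\Delta_k(1-\al z,1-\be z;P)\ge0$ for all $P\in\calH_n$ and $\al,\be\in\bR$.
Applying \eqref{cocycle} repeatedly in both arguments we get
$\Delta_k(\vf,\psi;P)\ge0$ whenever $\vf$ and $\psi$ are hyperbolic polynomials
that do not vanish at $0$. In general, $\vf$ and $\psi$ are locally uniform
limits of such polynomials. Their Taylor coefficients then converge, the degrees
of all the polynomials occurring in the defect remain equal to $n$, and the
inequality passes to the limit. Together with Theorem \ref{hlp} this proves both
assertions when $\vf(0)\psi(0)\neq0$.

In the general case write $\vf=z^m\vf_0$ and $\psi=z^{m'}\psi_0$, where
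$\vf_0,\psi_0\in\LP$ do not vanish at $0$. Let $k\le n-m-m'$. We already know
that
\begin{equation}\label{approx}
\Delta_k\big((z+\varepsilon)^m\vf_0,(z+\varepsilon)^{m'}\psi_0;P\big)\ge0,
\qquad\varepsilon>0.
\end{equation}
If $F\in\calH_n$ then $F'+\varepsilon F>0$ to the right of $x_1(F)$. Thus, for
$j<n$, no zero of $(D+\varepsilon)^jF$ exceeds $x_1(F)$. As $\varepsilon\to0$,
Hurwitz' theorem shows that $n-j$ of these zeros converge to those of $F^{(j)}$
while the others leave every compact set, necessarily towards $-\infty$. Hence
$\si_k((D+\varepsilon)^jF)\to\si_k(F^{(j)})$ for $k\le n-j$, and we may let
$\varepsilon\to0$ in \eqref{approx}.
\end{proof}

Corollary \ref{concave} is Theorem \ref{main} applied to $\vf(D)^jP$ with
$\psi=\vf$. For the remaining results we use the operators $H_s=e^{-sD^2/2}$,
$s\ge0$. The facts collected in the next lemma are classical
(cf.~\cite{Ca,CSV}).

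\begin{lemma}\label{heat}
Let $P\in\calH_n$ and $x_i(s)=x_i(H_sP)$.
\begin{enumerate}
\item If $h_1>\ldots>h_n$ are the zeros of the Hermite polynomial $H_1x^n$ then
$x_i(s)=\sqrt{s}\,h_i+\si_n(P)/n+O(s^{-1/2})$ as $s\to\infty$.
\item If $P$ is strictly hyperbolic then for small $s$ the functions $x_i(s)$
are smooth and
$$\dot x_i=\frac{(H_sP)''}{2(H_sP)'}(x_i)=\sum_{j\neq i}\frac{1}{x_i-x_j},
\qquad \ddot x_i=-\sum_{j\neq i}\frac{2}{(x_i-x_j)^3}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
After a translation we may assume that $\si_n(P)=0$. Then
$s^{-n/2}(H_sP)(\sqrt{s}\,x)=H_1x^n+O(s^{-1})$, and (1) follows because the
$h_i$ are simple zeros. The first formula in (2) is obtained by differentiating
$(H_sP)(x_i(s))=0$. With $x_{ij}=x_i-x_j$ it gives
$$\ddot x_i=-\sum_{j\neq i}\frac{\dot x_i-\dot x_j}{x_{ij}^2}
=-\sum_{j\neq i}\frac{2}{x_{ij}^3}
+\sum_{j\neq i}\,\sum_{l\neq i,j}\frac{1}{x_{ij}x_{il}x_{jl}},$$
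and the double sum vanishes since its terms are antisymmetric in $j$ and $l$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{twosided}]
The right inequality says that $\Delta_k(\vf,\psi;P)\ge0$. Applied to the pair
$TP$, $TQ=\vf(D)TP$ and the operator $H_s$, it gives
$d_k(TP,TQ)\ge d_k(H_sTP,H_sTQ)$. By \eqref{trace} we have
$\si_n(TP)=\si_n(TQ)$, so the right-hand side tends to $0$ as $s\to\infty$ by
Lemma \ref{heat}\,(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
The operator $e^{bD}$ is a translation, so the defect is zero if $\vf$ or $\psi$
equals $ce^{bz}$. Assume that neither does. By $(*)$ we can write
$\vf=\vf_1\vf_2$ with $\vf_2\in\LP$, where $\vf_1$ is either $1-\al z$ with
$\al\neq0$ or $e^{-sz^2/2}$ with $s>0$ as small as we like. Factor
$\psi=\psi_1\psi_2$ in the same way. By \eqref{cocycle} and Theorem \ref{main}
one has $\Delta_k(\vf,\psi;P)\ge\Delta_k(\vf_1,\psi_1;P)$, so it suffices to show
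that the latter defect is positive.

If both factors are linear this is Proposition \ref{cell}. If both are Gaussian
it follows from the fact that $s\mapsto\si_k(H_sP)$ is strictly concave for
small $s$: by Lemma \ref{heat}\,(2) its second derivative is
$-2\sum_{i\le k<j}(x_i-x_j)^{-3}$.

It remains to consider $\vf_1=e^{-sz^2/2}$ and $\psi_1=1-\al z$. Let
$f=P-\al P'$ and $y_i=y_i(\al)$. Let $\Gamma$ be a positively oriented circle
whose diameter is a real segment with left endpoint $w_k$, large enough to
contain $x_i$ and $y_i$ in its interior for all $i\le k$. By Lemma
\ref{heat}\,(2) and the residue theorem,
$$\Delta_k(\vf_1,\psi_1;P)=-\frac{s}{4\pi\mathrm{i}}\oint_\Gamma
\left(\frac{f''}{f}-\frac{P''}{P}\right)dz+O(s^2).$$
For $h=f/P$ we have $P'/P=(1-h)/\al$, and so
$$\frac{f''}{f}-\frac{P''}{P}=\Big(\frac{h'}{h}\Big)^2+\Big(\frac{h'}{h}\Big)'
+\frac{2}{\al}\Big(\frac{h'}{h}-h'\Big).$$
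Since $h$ has $k$ zeros and $k$ poles inside $\Gamma$, only the first term
contributes to the integral. Now
$h'/h=\sum_{i=1}^n\int_{x_i}^{y_i}(z-u)^{-2}du$. Moreover,
$\frac{1}{2\pi\mathrm{i}}\oint_\Gamma(z-u)^{-2}(z-u')^{-2}dz$ vanishes if $u$ and
$u'$ are on the same side of $\Gamma$, and it equals $-2(u-u')^{-3}$ if $u$ is
inside and $u'$ is outside. Therefore
$$\Delta_k(\vf_1,\psi_1;P)=2s\sum_{i\le k<j}\int_{x_i}^{y_i}\!\!\int_{x_j}^{y_j}
\frac{du'\,du}{(u-u')^3}+O(s^2).$$
In each integral $u>w_k>u'$, and all the differences $y_i-x_i$ have the sign of
$\al$. The defect is thus positive for small $s>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{envelope}]
The case $n=1$ is trivial, so let $n\ge2$. We use two properties of $T$. The
first is that $T$ preserves the spectral order. Indeed, by
\cite[Theorem 1]{BB} this holds for any linear operator on the polynomials of
degree at most $n$ that has rank at least three and maps $\calH_n$ into itself.
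The second is that if one zero of $P$ is increased by $a\ge0$ then no $x_i(TP)$
decreases, and $\si_n(TP)$ increases by $a$. To see this, let
$R\in\calH_{n-1}$. The polynomial $T((x-u)R)=T(xR)-uTR$ is hyperbolic for all
$u\in\bR$. Hence the rational function $T(xR)/TR$, which behaves like $x$ at
infinity, maps the upper half-plane into itself. It is therefore increasing
between its poles, and the zeros of $T(xR)-uTR$ are nondecreasing functions of
$u$. The claim about $\si_n$ follows from the coefficient of $x^{n-1}$.

Suppose that $\delta_l\le a+bl$ for $0\le l\le n$, so that $a\ge0$. For the upper
bound we must show that $d_k(TP,TQ)\le a+bk$. Replacing $P(x)$ by $P(x-b)$ we may
assume that $b=0$. Let $P_1$ be obtained from $P$ by increasing its largest zero
by $a$. Then $\si_l(Q)\le\si_l(P_1)$ for all $l$. Let $P_2$ be obtained from
$P_1$ by decreasing its smallest zero by $\si_n(P_1)-\si_n(Q)$. Then
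$Q\preccurlyeq P_2$, and the two properties of $T$ give
$$\si_k(TQ)\le\si_k(TP_2)\le\si_k(TP_1)\le\si_k(TP)+a.$$
The lower bound follows by interchanging $P$ and $Q$.

To prove optimality, choose $\xi_1>\ldots>\xi_n$ so far apart that the numbers
$\eta_l=\xi_l+\delta_l-\delta_{l-1}$ are decreasing as well. Each of
$\check\delta_k$ and $\hat\delta_k$ is either equal to $\delta_k$, a value
attained for $T=D_0$, or of the form
\begin{equation}\label{chord}
\delta_i+\frac{k-i}{j-i}(\delta_j-\delta_i),\qquad i<k<j.
\end{equation}
Let $P_+$, $P_\circ$, $P_-$ be the monic polynomials with zeros $\xi_l$ for
$l\le i$, $i<l\le j$ and $l>j$, respectively, and set
$P_L(x)=P_+(x-L)P_\circ(x)P_-(x+L)$ for $L>0$. Define $Q_+$, $Q_\circ$, $Q_-$ and
$Q_L$ similarly by means of the $\eta_l$. Then $d_l(P_L,Q_L)=\delta_l$ for all
$l$. As $L\to\infty$, suitable multiples of $P_L(x+L)$, $P_L(x)$ and $P_L(x-L)$
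converge to $P_+$, $P_\circ$ and $P_-$. By Hurwitz' theorem the zeros of $H_sP_L$
are, up to $o(1)$, those of $(H_sP_+)(x-L)$, $(H_sP_\circ)(x)$ and
$(H_sP_-)(x+L)$, and likewise for $Q_L$. Hence
$$\lim_{L\to\infty}d_k(H_sP_L,H_sQ_L)=\delta_i+d_{k-i}(H_sP_\circ,H_sQ_\circ).$$
By Lemma \ref{heat}\,(1) this tends to \eqref{chord} as $s\to\infty$. Finally,
$H_s$ is the limit as $m\to\infty$ of the operators
$(D_{\sqrt{s/m}})^m\in\tilde\calS$.
\end{proof}

\section{Remarks and open questions}

For $\vf\in\LP$ with $\vf'(0)=0\neq\vf(0)$, Corollaries \ref{twosided} and
\ref{concave} show that the sequence $\si_k(\vf(D)^jP)$ has nonnegative first
differences and nonpositive second differences. This alternation of signs does
not continue.

\begin{proposition}\label{third}
For strictly hyperbolic $P$, the third derivative of $s\mapsto\si_1(H_sP)$ at
$s=0$ can have either sign.
\end{proposition}

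\begin{proof}
By Lemma \ref{heat}\,(2) this derivative is
$6\sum_{j>1}(\dot x_1-\dot x_j)(x_1-x_j)^{-4}$. Let $x_1=1$ and let the other
$m=n-1$ zeros tend to $0$. The terms involving $1/(x_1-x_j)$ in $\dot x_1$ and
$\dot x_j$ contribute $m(m+1)$ to the sum in the limit. Each pair $1<j<l$
contributes minus a divided difference of $(1-x)^{-4}$, which tends to $-4$. The
third derivative thus tends to $6m(3-m)$, which is positive for $n=2$ and
negative for $n=5$.
\end{proof}

Nor can Theorem \ref{main} be extended to the real parts of the zeros of
arbitrary polynomials. The proof of Corollary \ref{twosided} would then show that
the real parts of the zeros of $D_\la P$ majorize those of $P$, as proposed in
\cite[Conjecture 1]{BS}. This is ruled out by a simple example, which may well
have been noticed before:

\begin{proposition}\label{complex}
If $P(x)=x^3+3x+2$ then the real parts of the zeros of $P$ are not majorized by
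those of $D_1P$.
\end{proposition}

\begin{proof}
One has $D_1P=x^3$, whereas $P$ has a negative real zero.
\end{proof}

We turn to the question raised by Leake and Ryder. Any $p\in\calH_n$ can be
written as $\hat p(D)x^n$ for a unique polynomial $\hat p$ of degree at most $n$,
and the finite free convolution of $p$ and $r\in\calH_n$ is
$p\boxplus_nr=\hat p(D)r$. The operators $\hat p(D)$ are precisely the operators
$T$ of Theorem \ref{envelope} (see \cite[\S 1]{LR}). The conjecture in
\cite[\S 2]{LR} attaches an inequality to each of Horn's inequalities for the
eigenvalues of a sum of Hermitian matrices. Its majorization case reads as
follows.

\begin{conjecture}[Leake--Ryder]\label{lr}
If $p,q,r\in\calH_n$ and $1\le k\le n$ then
$$\si_k(p\boxplus_nq\boxplus_nr)+\si_k(r)\le
\si_k(p\boxplus_nr)+\si_k(q\boxplus_nr).$$
\end{conjecture}

The case $k=1$ is proved in \cite{LR}, and $k=n-1$ follows from it by
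reflection. Theorem \ref{main} gives the inequality for all $n$, $k$ and $r$ when
$p=\vf(D)x^n$ and $q=\psi(D)x^n$ with $\vf,\psi\in\LP$. For arbitrary $p$, $q$
and $r$, Theorem \ref{envelope} gives it for those $k$ at which the sequence
$d_l(r,p\boxplus_nr)$ touches its least concave majorant.

We have not been able to prove Conjecture \ref{lr} in full, and we do not treat
the other Horn inequalities. Our argument depends on factoring the operators into
real linear factors, and this is not possible, even approximately, for every
operator that preserves hyperbolicity in one fixed degree. For instance, if
$\vf(D)x^4=(x^2-1)^2$ then $\log\vf(z)=-z^2/6+z^4/36+O(z^5)$, whereas by $(*)$
the coefficient of $z^4$ is nonpositive for $\vf\in\LP$. A natural next step
would be to let $q$ be arbitrary and $\hat p(D)=H_s$. By Lemma \ref{heat}\,(2)
this leads to the question whether $\sum_{i\le k<j}(x_i-x_j)^{-1}$ is
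nonincreasing under every finite free convolution. Monotonicity under convolution
is known for the related sum $\sum_{i<j}(x_i-x_j)^{-2}$, as a consequence of the
finite free Stam inequality \cite{GSS}.

\end{document}
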